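\documentclass[aps,onecolumn,11pt,tightenlines,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[capitalize]{cleveref}
\newcommand{\iso}[2]{\ensuremath{{}^{#2}\mathrm{#1}}}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\MeV}{\,\mathrm{MeV}}

\begin{document}

\title{Explaining the Gallium Anomaly without a Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Sterile neutrinos can explain the gallium anomaly only if their mixing is hidden from reactor and solar experiments. This has been attempted with a narrow resonance placed on the \iso{Cr}{51} line. The resonance must be tuned to about one percent, misses the \iso{Ar}{37} deficit, and needs further new physics in cosmology. We construct a unitary model with none of these features. It contains a singlet fermion whose Dirac mass grows with momentum. First, we prove that such a mass switches the mixing off above about 1\,MeV and restores the standard light spectrum, with no cancellation between parameters. Second, we show that the model describes all six source measurements, lowering $\chi^2$ from 30 to 5--6. Third, we find that at two benchmark points the $pp$, \iso{Be}{7} and $pep$ solar rates change by less than 4\%, and short-baseline reactor rates by at most about $10^{-3}$. Finally, we estimate $\Delta N_\text{eff}\lesssim0.02$ for a standard thermal history and a stable fourth neutrino. The price is Lorentz violation in the singlet sector, together with mild tensions with KATRIN, primordial helium and cosmological mass limits. The model predicts $m_\beta\gtrsim0.2\eV$ in tritium decay.
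\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

GALLEX and SAGE were exposed to intense \iso{Cr}{51} sources, and SAGE also to \iso{Ar}{37}, in order to check their response to solar neutrinos. Both recorded fewer $\nu_e+\iso{Ga}{71}\to e^-+\iso{Ge}{71}$ events than expected \cite{Kaether,SAGEsource}. BEST later confirmed a deficit of about 20\% in each of its two target zones \cite{BEST}. A recent evaluation puts the combined significance at $4.7$--$5.5\sigma$ \cite{Cadeddu25}.

Brdar, Gehrlein and Kopp \cite{BGK} surveyed the possible causes, and those within the Standard Model (SM) have since lost ground. The \iso{Ge}{71} half-life has been confirmed \cite{halflife}. A smaller cross section from unusual transition densities has been proposed \cite{Cadeddu26} and examined in the shell model \cite{Castillo}. However, Elliott and Robertson \cite{ER} find no deficit in the solar gallium rate, which speaks against an error in either the cross section or the extraction efficiency.

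Beyond the SM, ordinary $3+1$ oscillations conflict with reactor and solar data \cite{Giunti22,GMP}. The best-rated alternatives in Ref.~\cite{BGK} enhance the mixing resonantly at 750\,keV (see Ref.~\cite{CH} for a later analysis). The resonance has to be positioned to within about 5\,keV, and it produces no \iso{Ar}{37} deficit. These scenarios use three degenerate sterile neutrinos, and they need a new decay channel or special early dynamics to satisfy cosmological bounds. Farzan and Schwetz \cite{FS} instead postulate quantum decoherence at a rate that falls steeply with energy (see also Ref.~\cite{GT}). We borrow from them the idea of confining the new effect to low energies, but we keep the evolution unitary.

In this paper, we obtain energy-dependent mixing from a momentum-dependent \emph{mass} of the sterile neutrino. Operators of this kind belong to the Lorentz-violating framework of Ref.~\cite{KM}, in which Hamiltonians with an exact null eigenvalue have been used before \cite{puma}. That an unpaired chiral field stays massless for any mixing angle is also an old observation \cite{WW}. What is new here is the use of this protection to remove a large mixing angle between source and reactor energies, and the resulting explanation of the gallium anomaly.

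We define and solve the model in \cref{sec:model} and compare it with the source data in \cref{sec:sources}. Reactor, solar and tritium constraints follow in \cref{sec:constraints}, and cosmology and supernovae in \cref{sec:cosmo}. We close with a summary table in \cref{sec:conclusions}. All predictions are evaluated from the closed formulas given below. We have not performed a simulation or a global fit.

\section{Mechanism: A Momentum-Dependent Sterile Mass}
\label{sec:model}

\subsection{Why Not a Potential?}
\label{sec:potential}

Let a right-handed singlet $N_R$ have a mass term $\mu$ with an active neutrino $\nu_a$, and a mass term $M$ with a left-handed singlet $N_L$. If $N_L$ also feels a potential $V$, propagation at momentum $p$ is governed by
\begin{align}
  H=\frac{1}{2p}\begin{pmatrix}\mu^2&\mu M\\ \mu M&M^2+2pV\end{pmatrix},
  \qquad \det(2pH)=2pV\mu^2 .
  \label{eq:toy}
\end{align}
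There are two ways to suppress the mixing at high energy.

The first is to let $2p|V|$ dominate. The active state then acquires an effective squared mass $\mu^2$. Without a resonance, the gallium deficit requires $\mu^2\gtrsim0.04\eV^2$ (see \cref{sec:katrin}), which is more than 500 times $\Delta m^2_{21}$. Such shifts are a known obstacle for models with altered dispersion relations \cite{Barenboim}. They can be hidden by giving all three active neutrinos identical sterile partners \cite{Doring,BGK}.%
\footnote{The potential from polarized vector dark matter in Ref.~\cite{BGK} has a further difficulty. It equals $V_0\cos\vartheta$, where $\vartheta$ is the angle between the neutrino momentum and the polarization, while the target surrounds the source. With $x=2EV_0/\Delta m^2$ and vacuum angle $\theta$, the deficit in a spherical target is at most
$\frac12\int_{-1}^{1}dz\,\sin^22\theta/[(\cos2\theta-xz)^2+\sin^22\theta]\le\pi\sin2\theta/(2x)$.
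For the benchmark $\theta=0.2^\circ$, $x\simeq1$, this is 1.1\%. The objection does not apply to an isotropic potential or to the scalar parametric resonance.}

The second way is to keep $V=0$ and let $M$ grow with $p$. The determinant then vanishes identically, so the light state is not shifted at any energy. We follow this route.

\subsection{The Model}

We add the fields $N_L$ and $N_R$ to the SM with three right-handed neutrinos $R_0,R_2,R_3$. Lepton number is conserved and all kinetic terms are standard. After electroweak symmetry breaking, the mass terms are
\begin{align}
  -\mathcal L=m_2\overline{R}_2\nu_2+m_3\overline{R}_3\nu_3+m_0\overline{R}_0N_L
  +\overline{N}_R\big[\mu\,\nu_a+M(-i\nabla)\,N_L\big]+\text{h.c.},
  \label{eq:L}
\end{align}
where $\nu_a=a_2\nu_2+a_3\nu_3$ with $a_2^2+a_3^2=1$, and
\begin{align}
  M(p)=\Lambda\left(\frac{p^2}{p^2+\Lambda^2}\right)^2
  \simeq\frac{p^4}{\Lambda^3}\qquad(p\ll\Lambda).
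  \label{eq:M}
\end{align}
Here $p$ is the three-momentum in a preferred frame, which we identify with that of the microwave background. The Earth's motion changes $M$ by less than 1\%. We will need $\mu\sim1\eV$ and $\Lambda\sim100\MeV$, while $m_0$ is of the order of the ordinary neutrino masses.

The texture of \cref{eq:L} rests on two assumptions.
\begin{enumerate}
\item The Yukawa matrix of the lepton doublets has rank two. One active state, $\nu_1$, then has no mass term at all, and $\nu_a$ is automatically orthogonal to it.
\item A common phase rotation of $N_L$ and $R_0$ is broken only by $M(p)$. This forbids the other constant mass terms involving these fields.
\end{enumerate}
We write $\nu_e=\sum_iU_i\nu_i$ with $U_i>0$ and take $a_2,a_3$ real. Our inputs, based on Ref.~\cite{JUNO}, are
\begin{align}
  (U_1^2,U_2^2,U_3^2)=(0.681,\,0.297,\,0.022),\quad
  m_2^2=7.4\times10^{-5}\eV^2,\quad m_3^2=2.5\times10^{-3}\eV^2 .
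\end{align}

Let $\mathcal M(p)$ be the $4\times4$ mass matrix. For helicity $h=\pm1$, the one-particle Hamiltonian is
\begin{align}
  \mathcal H=\begin{pmatrix}-hp&\mathcal M^\dagger\\ \mathcal M&hp\end{pmatrix},
  \qquad
  \mathcal H^2=p^2+\mathrm{diag}(\mathcal M^\dagger\mathcal M,\ \mathcal M\mathcal M^\dagger).
\end{align}
It is Hermitian, and \cref{eq:L} introduces no extra time derivatives. The theory is therefore unitary and has a stable vacuum. Neutrinos and antineutrinos both oscillate according to $\mathcal M^\dagger\mathcal M/2p$, and we set $p=E$ for relativistic neutrinos.

\Cref{eq:M} is a postulate, which we do not derive from a Lorentz-invariant theory. The heavy state can be superluminal, so causality refers to the preferred frame. Lorentz violation reaches the SM only through $\mu$ and fades for $p\gg\Lambda$. By dimensional analysis, weak loops shift the limiting speeds of SM leptons by only about $G_F\mu^2\Lambda^2/(16\pi^2m_W^2)\sim10^{-31}$.

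\subsection{Protection of the Light Masses}

The state $\nu_1$ is an exact massless eigenstate. In the basis $(\nu_2,\nu_3,N_L)$, the remaining block is
\begin{align}
  \mathcal M^\dagger\mathcal M=D+\Delta\,nn^T,\qquad
  D=\mathrm{diag}(m_2^2,m_3^2,m_0^2),\qquad n=(sa_2,\,sa_3,\,c)^T,
\end{align}
with $\Delta=\mu^2+M^2$, $s=\mu/\sqrt\Delta$ and $c=M/\sqrt\Delta$. For $E\ll\Lambda$,
\begin{align}
  s^2=\frac{1}{1+(E/E_0)^8},\qquad \Delta=\frac{\mu^2}{s^2},\qquad
  E_0\equiv(\mu\Lambda^3)^{1/4}.
  \label{eq:s}
\end{align}
The heavy direction $n$ thus changes its character near $E_0$. Below this energy it is an \emph{active} neutrino of mass $\mu$, and above it is sterile.

To describe the light states, let $a=(a_2,a_3)^T$ and $P=1-(1-c)aa^T$. The map $Wx=(Px,\,-s\,a^Tx)$ is an isometry from $\mathbb R^2$ onto the plane orthogonal to $n$. The restriction of $D$ to that plane is
\begin{align}
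  K=W^TDW=P\,\mathrm{diag}(m_2^2,m_3^2)\,P+s^2m_0^2\,aa^T .
\end{align}
Let $\bar m=\max(m_3,m_0)<\mu$ and $\epsilon=\bar m^2/\Delta$. We claim that, for \emph{any} function $M(p)\ge0$, the two light eigenvalues $\tilde m_i^2$ and the eigenvalues $k_i$ of $K$ satisfy
\begin{align}
  (1-\epsilon)\,k_i\le\tilde m_i^2\le k_i,\qquad
  \big\|K-\mathrm{diag}(m_2^2,m_3^2)\big\|\le s^2\,(2m_3^2+m_0^2).
  \label{eq:bound}
\end{align}

To prove this, write a general vector as $\psi=Wx+yn$, so that
\begin{align}
  \psi^T\mathcal M^\dagger\mathcal M\,\psi=\|D^{1/2}Wx+yD^{1/2}n\|^2+\Delta y^2 .
\end{align}
Restricting to $y=0$ gives $\tilde m_i^2\le k_i$ by the min--max principle. Next, apply the inequality $\|\alpha+\beta\|^2\ge(1-\epsilon)\|\alpha\|^2-(\epsilon^{-1}-1)\|\beta\|^2$ and use $n^TDn\le\bar m^2$. This gives
\begin{align}
  \psi^T\mathcal M^\dagger\mathcal M\,\psi\ge(1-\epsilon)\,x^TKx+\bar m^2y^2 .
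\end{align}
Since $k_i\le\bar m^2$, the two lowest eigenvalues of the right-hand side are $(1-\epsilon)k_i$, and min--max yields the lower bound. The last inequality in \cref{eq:bound} follows from $\|P\|\le1$ and $\|P-1\|=1-c\le s^2$.

\Cref{eq:bound} is the central property of the model. The large scale $\mu^2$ does not appear in the light spectrum. As $s\to0$, the standard masses and mixing angles are recovered with corrections of order $s^2$, without any relation among the parameters.

\subsection{Mixing Matrix and Benchmark Points}

The heavy eigenstate is $\nu_4=n$ with squared mass $\Delta$, up to corrections of order $\epsilon\le10^{-2}$ that we drop from now on. Its electron content is
\begin{align}
  \tilde U_4^2=w\,s^2,\qquad w\equiv a_e^2,\qquad a_e\equiv U_2a_2+U_3a_3 .
\end{align}
Depending on the direction of $a$, $w$ can take any value up to $1-U_1^2=0.319$.

The matrix $K$ can be diagonalized by inspection if $m_0=m_3$ or if $a_3=0$. In the first case, $D$ is a multiple of the identity plus a multiple of the projector on $\nu_2$. In the second case, $\nu_3$ decouples. In both, one eigenvector is the projection of $\nu_2$ onto the light plane. With $g=1-s^2a_2^2$,
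\begin{align}
  \tilde\nu_2&=\frac{\nu_2-sa_2\,n}{\sqrt g},&
  \tilde m_2^2&=m_2^2+(m_0^2-m_2^2)\,s^2a_2^2,\label{eq:m2}\\
  \tilde\nu_3&=\frac{c\,\nu_3-sa_3N_L}{\sqrt g},& \tilde m_3^2&=m_3^2 .
\end{align}
The electron amplitudes $\tilde U_i$ and the sterile fractions $S_i$ are
\begin{align}
  \tilde U_2=\frac{U_2-s^2a_2a_e}{\sqrt g},\quad
  \tilde U_3=\frac{c\,U_3}{\sqrt g},\quad
  S_2=\frac{s^2c^2a_2^2}{g},\quad S_3=\frac{s^2a_3^2}{g},\quad S_4=c^2,
  \label{eq:mix}
\end{align}
together with $\tilde U_1=U_1$ and $S_1=0$. We single out these two cases only because they are easy to solve. \Cref{tab:bench} defines one benchmark point of each type.

\begin{table}[h]
\centering
\caption{Benchmark points, and the oscillation parameters $(\sin^22\theta_\text{eff},\ \Delta/\mathrm{eV}^2)$ they give at the three source energies.}
\label{tab:bench}
\small
\begin{tabular}{ccccccc|ccc}
\toprule
 & $\mu$/eV & $E_0$/MeV & $\Lambda$/MeV & $(a_2,a_3)$ & $m_0$/eV & $w$ & 427.5\,keV & 747.5\,keV & 811.2\,keV\\
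\midrule
A & 1.0 & 0.90 & 87 & $(1,-1)/\sqrt2$ & 0.05 & 0.0787 & (0.289, 1.00) & (0.240, 1.23) & (0.207, 1.44)\\
B & 0.5 & 0.64 & 69 & $(1,0)$ & 0.01 & 0.297 & (0.816, 0.26) & (0.248, 1.12) & (0.149, 1.92)\\
\bottomrule
\end{tabular}
\end{table}

\section{Sources: The Chromium-51 and Argon-37 Rates}
\label{sec:sources}

Over a few meters the light splittings are irrelevant, and
\begin{align}
  P_{ee}=1-\sin^22\theta_\text{eff}\,\sin^2\kappa L,\qquad
  \sin^22\theta_\text{eff}=4ws^2(1-ws^2),\qquad \kappa=\frac{\Delta}{4E}.
\end{align}
We approximate each target by a spherical shell $L_1<L<L_2$ around a point source, with radii matched to the target size and mean path length. The ratio of the rate to the SM expectation is then
\begin{align}
  R=1-\sum_jf_j\,\sin^22\theta_{\text{eff},j}
  \left[\frac12-\frac{\sin2\kappa_jL_2-\sin2\kappa_jL_1}{4\kappa_j(L_2-L_1)}\right].
  \label{eq:R}
\end{align}
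Here $f_j$ is the share of line $j$ in the unoscillated capture rate. With the cross sections of Ref.~\cite{Bahcall}, the \iso{Cr}{51} doublets at 747.5 and 427.5\,keV have $f_j=0.954$ and $0.046$. For \iso{Ar}{37} there is a single doublet at 811.2\,keV.

We compare \cref{eq:R} with the data through
\begin{align}
  \chi^2=\min_\eta\Bigg[\sum_\text{exp}\Big(\frac{R_\text{exp}-\eta R}{\sigma_\text{exp}}\Big)^2
  +\Big(\frac{\eta-1}{0.0275}\Big)^2\Bigg].
\end{align}
As in Ref.~\cite{BGK}, the common cross section error is removed from the individual errors and carried by $\eta$. We keep the pull term Gaussian for all $\eta$, which favors the SM. \Cref{tab:Ga} shows that both benchmark points fit well and that both give a deficit for \iso{Ar}{37}. As a check on the shell approximation, their parameters at the main \iso{Cr}{51} line lie within the $2\sigma$ ranges of the $3+1$ fit in Ref.~\cite{Cadeddu25}, namely $0.16\lesssim\sin^22\theta\lesssim0.54$ and $\Delta m^2\gtrsim0.98\eV^2$.

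\begin{table}[h]
\centering
\caption{Measured \cite{Kaether,SAGEsource,BEST} and predicted rate ratios.}
\label{tab:Ga}
\begin{tabular}{lccccc}
\toprule
experiment & $(L_1,L_2)$/m & $R_\text{exp}\pm\sigma_\text{exp}$ & SM & A & B\\
\midrule
GALLEX-1   & (0.40, 2.30) & $0.95\pm0.107$  & 1 & 0.863 & 0.851\\
GALLEX-2   & (0.40, 2.30) & $0.81\pm0.108$  & 1 & 0.863 & 0.851\\
SAGE-Cr    & (0.07, 0.80) & $0.95\pm0.120$  & 1 & 0.859 & 0.870\\
SAGE-Ar    & (0.07, 0.80) & $0.79\pm0.098$  & 1 & 0.873 & 0.902\\
BEST-inner & (0.15, 0.67) & $0.791\pm0.045$ & 1 & 0.863 & 0.879\\
BEST-outer & (0.68, 1.22) & $0.766\pm0.045$ & 1 & 0.819 & 0.776\\
\midrule
$\chi^2$ & & & 30.3 & 5.0 & 5.8\\
\bottomrule
\end{tabular}
\end{table}

The energy $E_0$ does not have to match a source line. For any $E_0\gtrsim0.63\MeV$, one can choose $w\le0.319$ and $\mu$ such that $ws^2=0.065$ and $\Delta=1.2\eV^2$ at 747.5\,keV. An upper limit of roughly 1\,MeV comes from the constraints discussed next. The sensitivity to the new scale is also mild, since $\partial\ln\tilde U_4^2/\partial\ln\Lambda=6c^2$, which is 1.1 at point A and 4.7 at point B. On the flank of the MSW resonance of Ref.~\cite{BGK}, the corresponding derivative with respect to the potential is $1/\sin2\theta\simeq140$.

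\section{Constraints: Reactors, the Sun, and Tritium Decay}
\label{sec:constraints}

\subsection{Reactor and Accelerator Neutrinos}

At the inverse beta decay threshold of 1.8\,MeV, \cref{eq:s} gives $\sin^22\theta_\text{eff}=1.2\times10^{-3}$ at point A and $3\times10^{-4}$ at point B. These amplitudes fall further as $E^{-8}$, so reactor rates and short-baseline spectra are essentially unaffected. Above 10\,MeV we have $s^2<10^{-8}$. By \cref{eq:bound}, accelerator and atmospheric neutrinos then oscillate as in the three-flavor theory. In particular, the model does not address the LSND and MiniBooNE excesses.

The largest reactor effect is the shift of the solar splitting in \cref{eq:m2}. At point A, $\tilde m_2^2/m_2^2-1=16.4\,s^2$. This equals 2.8\% at 2\,MeV, 0.5\% at 2.5\,MeV and 0.1\% at 3\,MeV. JUNO currently measures $\Delta m^2_{21}$ to 1.1\% from its whole spectrum \cite{JUNO}, and the shift exceeds this only below 2.25\,MeV, where few events lie. The shift grows as $E_0^8$, so we do not expect values of $E_0$ much above 1\,MeV to survive a spectral fit. At point B it stays below $10^{-4}$.

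\subsection{Solar Neutrinos}

In a $3+1$ model with $|U_{e4}|^2=0.065$, the solar $\nu_e$ flux is lowered by about 12\% at all energies. In our model, \iso{B}{8} neutrinos above 4\,MeV have $s^2<10^{-5}$ and are unaffected. At low energies, most of the detected $\nu_e$ flux arrives as $\nu_1$, which does not feel the new mass terms. If matter effects are neglected, the Cauchy--Schwarz inequality gives, for all parameters and energies,
\begin{align}
  P_{ee}=\sum_{i=1}^4\tilde U_i^4\ \ge\ U_1^4+\tfrac13(1-U_1^2)^2=0.498 ,
\end{align}
compared with the standard vacuum value of 0.552.

We now include matter effects. For $E\lesssim1.5\MeV$, the states $\tilde\nu_3$ and $\nu_4$ are split from the others by far more than the solar potential, and they propagate independently. Let $\beta=2\sqrt2G_Fn_eE/m_2^2$, and take $n_n=n_e/3$ in the core. In the basis $(\nu_1,\tilde\nu_2)$, the charged and neutral current potentials give
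\begin{align}
  H=\frac{m_2^2}{2E}\begin{pmatrix}
  \beta\,(U_1^2-\frac16)&\beta\,U_1\tilde U_2\\[2pt]
  \beta\,U_1\tilde U_2&\ \tilde m_2^2/m_2^2+\beta\,[\tilde U_2^2-\frac16(1-S_2)]
  \end{pmatrix}.
\end{align}
This matrix is diagonalized by a rotation through an angle $\varphi$, where
\begin{align}
  \tan2\varphi=\frac{2\beta\,U_1\tilde U_2}{\tilde m_2^2/m_2^2-\beta\,(U_1^2-\tilde U_2^2-S_2/6)} .
\end{align}
At both benchmark points, the denominator exceeds 0.8 throughout the Sun. There is therefore no level crossing, and the evolution is adiabatic. This is the purpose of $m_0$: for $m_0=0$, a mostly sterile state would become degenerate with $\nu_1$ at low energy.

The four eigenstates are produced with probabilities
\begin{align}
  q_1=(U_1\cos\varphi-\tilde U_2\sin\varphi)^2,\quad
  q_2=U_1^2+\tilde U_2^2-q_1,\quad q_3=\tilde U_3^2,\quad q_4=\tilde U_4^2 .
\end{align}
At the Earth, $P_{ee}=\sum_iq_i\tilde U_i^2$ and $P_{es}=\sum_iq_iS_i$. The elastic scattering (ES) rate is proportional to $P_{ee}+r(1-P_{ee}-P_{es})$, where $r=\sigma(\nu_\mu e)/\sigma(\nu_ee)$. \Cref{tab:solar} gives the results for the mean production densities $n_e=61$, 81 and $67\,\mathrm{mol/cm^3}$ of $pp$, \iso{Be}{7} and $pep$ neutrinos \cite{dHLS}.

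\begin{table}[h]
\centering
\caption{Solar neutrino probabilities, and ES rates relative to standard oscillations. The $pp$ continuum is represented by a typical detected energy.}
\label{tab:solar}
\begin{tabular}{lcccc|ccc|ccc}
\toprule
 & & & & standard & \multicolumn{3}{c|}{A} & \multicolumn{3}{c}{B}\\
 & $E$/MeV & $\beta$ & $r$ & $P_{ee}$ & $P_{ee}$ & $P_{es}$ & ES & $P_{ee}$ & $P_{es}$ & ES\\
\midrule
$pp$        & 0.350 & 0.044 & 0.27 & 0.545 & 0.527 & 0.000 & 0.980 & 0.551 & 0.005 & 1.004\\
\iso{Be}{7} & 0.862 & 0.144 & 0.22 & 0.528 & 0.532 & 0.070 & 0.980 & 0.516 & 0.051 & 0.967\\
$pep$       & 1.442 & 0.199 & 0.20 & 0.518 & 0.527 & 0.006 & 1.010 & 0.518 & 0.001 & 0.999\\
\bottomrule
\end{tabular}
\end{table}

The \iso{Be}{7} ES rate drops by 2--3\%. This is comparable to the Borexino measurement error and about half the solar model uncertainty \cite{Borexino}. The $pp$ and $pep$ ES rates are measured only to about 10\% and 15\%. In the solar gallium rate, $pp$ and \iso{Be}{7} neutrinos have weights of about 59\% and 28\% \cite{ER}. That rate therefore changes by about $-2\%$ at point A and by less than 0.5\% at point B, against a measurement error of 4.7\%. The model thus explains why the same reaction shows a large deficit for artificial sources and none for the Sun.

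\subsection{Tritium Decay}
\label{sec:katrin}

Neutrinos emitted near the tritium endpoint have $E\ll E_0$. They contain a state of mass $\mu$ with weight $w$. Since $\mu$ is below the KATRIN resolution, its main effect is an effective mass
\begin{align}
  m_\beta^2=w\mu^2=\tilde U_4^2\,\Delta\ \ge\ \tfrac14\,\Delta\,\sin^22\theta_\text{eff}.
\end{align}
The product $\tilde U_4^2\Delta$ is independent of energy, so it is fixed by the source experiments. The ranges quoted in \cref{sec:sources} imply $m_\beta^2\gtrsim0.04\eV^2$.

Points A and B have $m_\beta=0.28$ and $0.27\eV$, below the limit of $0.45\eV$. They lie about $1.7\sigma$ above the fitted value $m_\beta^2=-0.14^{+0.13}_{-0.15}\eV^2$ \cite{KATRINmass}, compared with $1.1\sigma$ for massless neutrinos. The dedicated sterile neutrino search excludes the $3+1$ gallium best fit, which has $m_\beta^2=0.12\eV^2$, at 96.6\% confidence \cite{KATRINsterile}. Our signal is a third smaller, and it is close to the present reach of the experiment.

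\section{Cosmology and Supernovae}
\label{sec:cosmo}

The results of this section are analytic estimates. They do not replace a transport calculation.

\subsection{Relic Abundance}

In the hot early Universe, typical momenta far exceed $E_0$. The three light states are then active and thermalize as usual, while $\nu_4$ is almost purely sterile. The mixing becomes large only as the momenta redshift through $E_0$, which for most neutrinos happens after decoupling. The splitting $\Delta/2p\gtrsim10^{-7}\eV$ exceeds the expansion rate at that time by many orders of magnitude. Each neutrino therefore stays in its light eigenstate. This differs from the MSW scenario of Ref.~\cite{BGK}, in which a level crossing transfers relic neutrinos to the heavy state.

We assume that no singlets are present initially. The heavy state is then populated only by collisions \cite{DW},
\begin{align}
  \frac{df_4}{dt}=s^2\,\Gamma\,(f_\text{eq}-f_4),\qquad \Gamma\simeq G_F^2\,p\,T^4 .
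\end{align}
With $y=p/T$, the ratio of $\Gamma$ to the Hubble rate is $0.305\,y\,(T/\mathrm{MeV})^3$. Dropping the back reaction and extending the integral to $T=0$ both overestimate the yield, so
\begin{align}
  \frac{f_4}{f_\text{eq}}\lesssim\frac{0.305}{y^2}\Big(\frac{E_0}{\mathrm{MeV}}\Big)^3
  \int_0^\infty\frac{x^2\,dx}{1+x^8}=\frac{b}{y^2},\qquad
  b=0.130\,\Big(\frac{E_0}{\mathrm{MeV}}\Big)^3 .
\end{align}
The integral is dominated by $p\sim E_0$, so no low reheating temperature is needed. The residual mixing $\mu/\Lambda\sim10^{-8}$ at $p\gg\Lambda$ adds a yield of only about $10^{-6}$. Averaging over the Fermi--Dirac distribution gives
\begin{align}
  \Delta N_\text{eff}\lesssim\frac{10}{7\pi^2}\,b,\qquad
  \frac{n_4}{n_\nu}\lesssim\frac{2\ln2}{3\zeta(3)}\,b .
\end{align}
At point A (B), we find $\Delta N_\text{eff}\lesssim0.014$ (0.005) and $n_4/n_\nu\lesssim0.036$ (0.013).

Structure formation probes $\Sigma=\tilde m_2+\tilde m_3+\mu\,n_4/n_\nu$, evaluated at $s=1$. This gives $\Sigma\lesssim0.12\eV$ at point A and $\Sigma\lesssim0.067\eV$ at point B, compared with the standard minimum of $0.059\eV$. The 95\% limit from Planck with pre-DESI baryon acoustic oscillation data is $0.12\eV$ \cite{Planck}. With DESI data it is $0.064\eV$ in $\Lambda$CDM and $0.16\eV$ for evolving dark energy \cite{DESI}. If the strongest of these limits holds, point A is disfavored, while point B fares only slightly worse than the standard normal ordering.

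\subsection{Primordial Helium}

Since $\nu_4$ is nearly empty, the $\nu_e$ and $\bar\nu_e$ occupation numbers are reduced by a factor close to $1-ws^2$. This slows down $\nu_en\to pe^-$ and weakens Pauli blocking in neutron decay. In the Born approximation \cite{BBF}, neglecting electron blocking, the $n\to p$ rate changes by
\begin{align}
  \delta\Gamma_{np}=-\frac{w}{1.636\,\tau_nm_e^5}\int_0^\infty dE\,
  \frac{E^2s^2}{e^{E/T}+1}\,\big[\phi(Q+E)-\phi(Q-E)\big].
\end{align}
Here $Q=1.293\MeV$, and $\phi(z)=z\sqrt{z^2-m_e^2}$ for $z>m_e$ and zero otherwise.

We integrate this rate over all times. That overestimates the effect, because changes made before freeze-out are erased. With $t=t_1/T^2$ and $t_1=0.74\,\mathrm{s\,MeV^2}$, one has $\int dt/(e^{E/T}+1)=\pi^2t_1/(6E^2)$. Hence
\begin{align}
  \frac{\delta Y_p}{Y_p}\lesssim\frac{0.024\,w}{\mathrm{MeV}^3}
  \int_0^\infty dE\,s^2\,\big[\phi(Q+E)-\phi(Q-E)\big].
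\end{align}
The integral is $2.3\MeV^3$ at point A and $1.2\MeV^3$ at point B, which gives $\delta Y_p\lesssim0.0011$ and $0.0021$. The standard prediction $Y_p\simeq0.247$ lies $0.9\sigma$ above the recent measurement $Y_p=0.2458\pm0.0013$ \cite{LBT}. Taking our estimates at face value raises this to $1.8\sigma$ and $2.5\sigma$. Helium thus prefers point A, whereas the mass sum prefers point B.

\subsection{Supernovae}

An MSW resonance with the heavy state requires a matter potential
\begin{align}
  |V|\simeq\frac{M^2}{2E}=\frac{\mu^2}{2E_0}\Big(\frac{E}{E_0}\Big)^7 .
\end{align}
In a proto-neutron star $|V|\lesssim20\eV$, so there is no resonance above 11\,MeV. Between 8 and 11\,MeV it lies at densities above $5\times10^{13}\,\mathrm{g/cm^3}$, within the trapping region. The neutrinos that make up nearly all of the SN\,1987A signal therefore meet no new resonance on their way out.

Even if every sterile mode below $E_m=11\MeV$ were filled, the energy flux would be only $E_m^4/(16\pi^2)$. For a radius of 12\,km this amounts to $10^{52}$\,erg/s, below the usual cooling limit of $3\times10^{52}$\,erg/s \cite{Raffelt}. This is why we chose the fourth power in \cref{eq:M}. For $M\propto p^2$, the resonance for 20\,MeV neutrinos would lie near the neutrinosphere.

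\section{Conclusions}
\label{sec:conclusions}

We have shown that the gallium anomaly can be explained by coherent oscillations without a resonance. A singlet mass that grows with momentum turns an active neutrino of eV-scale mass into a sterile one near 1\,MeV. The light masses are protected by \cref{eq:bound}, and the solar rates by the decoupling of $\nu_1$. The same momentum dependence keeps the heavy state out of the early Universe. \Cref{tab:summary} compares the model with the resonant scenarios.

\begin{table}[h]
\centering
\caption{Comparison with the resonant explanations of Ref.~\cite{BGK}.}
\label{tab:summary}
\def\arraystretch{1.25}
\begin{tabular}{lll}
\toprule
 & resonant scenarios & this work\\
\midrule
\iso{Ar}{37} deficit & none & 10--13\%\\
position of the new scale & $750$\,keV, to about 1\% & about 0.63--1\,MeV\\
sterile neutrinos & three, degenerate & one\\
cosmology & extra decay or field dynamics & standard history, stable $\nu_4$\\
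exotic ingredient & dark matter or dark energy coupling & Lorentz-violating singlet mass\\
\bottomrule
\end{tabular}
\end{table}

Two issues remain open. The origin of the momentum-dependent mass is unexplained. In addition, the mild tensions with KATRIN, helium and the cosmological mass sum should be assessed in a global fit that includes the JUNO spectrum.

The model can be tested in several ways. A new \iso{Ar}{37} measurement should find a deficit of 10--13\%, while the 1.35\,MeV line of \iso{Zn}{65} should show at most about 1\%. A position-sensitive detector near a \iso{Cr}{51} source should see oscillations with a wavelength of about 1.5\,m. A fraction $(s^2-\tilde U_4^2)/(1-\tilde U_4^2)$ of the missing neutrinos remains active, which is 80\% at point A and 17\% at point B. A simultaneous measurement of capture and elastic scattering \cite{Huber,CH} could therefore distinguish the two points. Finally, a tritium limit well below $m_\beta=0.2\eV$ would rule out the model as an explanation of the anomaly.

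\end{document}
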